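\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}

\title{A short proof that topological conjugacy is undecidable\\
in higher-dimensional Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Salo's theorem that topological
conjugacy is undecidable for reversible one-head machines on any infinite
mixing shift of finite type, and hence in the Brin--Thompson groups $nV$,
$n\geq2$. We write an ordinary Turing machine as a rewriting system and
multiply the involutions that exchange the two sides of each rule. From this
product we obtain two homeomorphisms, which are conjugate by a local involution
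if the machine halts. If it does not halt, exactly one of them has a continuous
eigenfunction with eigenvalue $-1$ that vanishes only at fixed points. The
argument also proves undecidability in the moving-head model.
\end{abstract}

\section{Introduction}

Two elements of a group of homeomorphisms may be conjugate inside the group, or
only by some homeomorphism of the underlying space. Salo showed that the first
relation is undecidable in the Brin--Thompson group $2V$ \cite{Salo20}, and
recently that the second is undecidable as well \cite{Salo26}.

The proof in \cite{Salo26} passes through reversible counter machines
\cite{Morita} and the reversible form of Hooper's recursive construction due to
Kari and Ollinger \cite{KaOl08}. It then reopens that construction to determine
the minimal subsystems of the set of germ-aperiodic points, and the possible
transitions between them. The proof given here needs none of these steps. Apart
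from basic facts about Turing machines and subshifts, it uses two elementary
lemmas, both proved in Section~\ref{sec:prelim}.

\subsection{Conjugacy relations and the main result}

For a shift of finite type (SFT) $X$, let $G_X^u$ be the group of
homeomorphisms of $X$ given by length-preserving rewriting near the origin; see
Section~\ref{sec:prelim}. Two homeomorphisms of a space are \emph{topologically
conjugate} if they are conjugate in its full homeomorphism group. We prove the
following statement, which is \cite[Theorem~1.1]{Salo26}.

\begin{theorem}\label{thm:main}
Let $X$ be an infinite mixing SFT. There is an algorithm that takes a Turing
machine $T$ and returns $f,g\in G_X^u$ with the following properties.
\begin{enumerate}
\item If $T$ halts on empty input, then $kfk=g$ for some involution
$k\in G_X^u$.
\item Otherwise, there is no nonempty compact metrizable space $Y$ for which
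$f\times\id_Y$ and $g\times\id_Y$ are topologically conjugate.
\end{enumerate}
\end{theorem}

Section~\ref{sec:consequences} recalls the consequence for $nV$ and treats the
moving-head model, where undecidability was suspected but left open in
\cite{Salo26}. The elements constructed in \cite{Salo26} also have finite order
when $T$ halts. That property is not part of the theorem, and we do not claim
it for ours.

Several ingredients come from earlier work. The use of a tape bit and a head
bit is Salo's \cite{Salo20,Salo26}; our conjugating involution is essentially
that of \cite[Lemma~5.1]{Salo26}, and our block coding is the standard one also
used there. Gajardo and Salo \cite{GaSa26} put a running clock on the head in
their work on time-symmetry of cellular automata. The rewriting rules are a
variant of Post's \cite{Post}. Walking around the configuration tree of a
deterministic machine is an idea of Sipser \cite{Sipser}, which Lange, McKenzie
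and Tapp \cite{LMT} used for reversible simulation; we carry out such a walk by
means of a lemma of D\'enes \cite{Denes}. Our obstruction is an instance of the
odd-walk obstruction to continuous $2$-colorings, for which see
\cite{Lecomte}. The contribution of this note is to combine these so that only
computations issuing from an initial configuration have to be understood.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local rewrites and code words}

Throughout, $X\subseteq\Sigma^\Z$ is an infinite mixing SFT. A word is
\emph{allowed} if it occurs in a point of $X$. Fix $r\geq1$ such that a
sequence lies in $X$ whenever all its subwords of length $r+1$ are allowed.
Mixing means that for allowed words $u,v$ and all sufficiently large $j$, some
word $usv$ with $|s|=j$ is allowed.

In the notation $xu.vy$ for a point, the dot precedes coordinate $0$. The group
$G_X^u$ consists of the homeomorphisms of $X$ that are given, for some $L$, by
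a finite table
\begin{equation}\label{eq:table}
 xu.vy\longmapsto xu'.v'y,\qquad |u|=|v|=L,\quad |u'v'|=2L,
\end{equation}
where $(u',v')$ depends only on $(u,v)$. A table for a product can be computed
from tables for its factors. On a full shift, these maps are the one-state
reversible machines of \cite{BaKaSa}.

\begin{lemma}\label{lem:code}
Given $m$, one can compute $m$ distinct words of a common length $\ell$ such
that every bi-infinite concatenation of them lies in $X$, and replacing an
occurrence of one of them by another never leads out of $X$.
\end{lemma}

\begin{proof}
Take an allowed word $v'v$ with $|v|=|v'|=r$. Since $X$ is infinite, there are
distinct allowed words $u_1,\dots,u_m$ of equal length. Mixing gives allowed
words $w_i=vs_iu_is_i'v'$ with $|s_i|$ and $|s_i'|$ independent of $i$, and
these can be found by search. They are distinct. A window of length $r+1$ that
crosses an end of $w_i$ meets $w_i$ only inside the prefix $v$ or the suffix
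$v'$, so replacements create no forbidden window. In a concatenation, every
such window lies inside some $w_i$ or inside $v'v$.
\end{proof}

\subsection{Trees and transpositions}

\begin{lemma}[D\'enes \cite{Denes}]\label{lem:denes}
Regard each edge of a tree with $N$ vertices as the transposition of its
endpoints. The product of all these transpositions, in any order, is an
$N$-cycle.
\end{lemma}

\begin{proof}
Multiply the transpositions one at a time. At each stage, the cycles of the
product are the components of the forest formed by the edges used so far.
Indeed, the next edge joins two different components, and multiplying a
permutation by a transposition of points in two different cycles merges those
cycles and leaves the others alone.
\end{proof}

\section{Overview}

The construction has three steps:
\[
 T\ \longrightarrow\ \text{rewriting rules}\ \longrightarrow\ t\
 \longrightarrow\ f,g.
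\]
The rules are deterministic but need not be reversible. Each rule separately
gives an involution of $X$, and $t$ is the product of these involutions. When
the configurations connected to an initial one form a finite tree, $t$ visits
all of them in a single cycle. We arrange for this cycle to have odd length.

Both $f$ and $g$ apply $t$ and flip a bit carried by the head. At an initial
configuration they also flip a bit on the tape, and there $g$ flips the head
bit a second time. If $T$ halts, the head stays close to the tape bit, and
adding the tape bit to the head bit conjugates $f$ to $g$. If $T$ does not
halt, an odd power of $g$ can change a single, arbitrarily distant cell and
nothing else. No odd power of $f$ does this, since it changes the head bit.

\section{The rewriting system used in the reduction}\label{sec:rules}

Let $T$ be a deterministic one-tape machine with state set $Q$, initial state
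$q_0$, and tape alphabet $A$ containing the blank $0$. Each instruction moves
the head one cell, and $T$ halts when no instruction applies. We may assume
that, started in cell $0$ of the blank tape, $T$ never enters a negative cell,
and that it visits every nonnegative cell if it does not halt. To achieve this,
simulate the given machine on a one-sided tape and lengthen a unary counter
after each simulated step.

Let $\$$ be a new letter, marking the end of the used part of the tape.
Consider the replacements
\[
\begin{array}{rcll}
 p\,a&\to&a'\,q
   &\text{for each instruction }(p,a)\mapsto(q,a',\text{right}),\\[2pt]
 e\,p\,a&\to&q\,e\,a'
   &\text{for each instruction }(p,a)\mapsto(q,a',\text{left})
    \text{ and each }e\in A,\\[2pt]
 p\,\$\,0&\to&p\,0\,\$
   &\text{for each }p\in Q.
\end{array}
\]
A word $u\,q\,v\,\$\,0^j$ with $u,v\in A^*$ represents $T$ in state $q$, on
cell $|u|$ of the tape $uv00\cdots$. Starting from $q_0\,\$\,0^n$, the
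replacements follow the computation of $T$ until it halts or first enters
cell $n$.

We split each replacement $\lambda\to\rho$ into two halves. Introduce a new
state used for this replacement alone, let $\mu$ be $\lambda$ with its state
changed to the new one, and take
\[
 \lambda\to\mu,\qquad \mu\to\rho.
\]
From now on, the \emph{rules} are these halves, and $S$ is the set of all
states, old and new. The two sides of a rule have equal length. Each side
contains exactly one state, and the two states differ. Since $T$ is
deterministic, at most one rule applies at a given occurrence of a state.

Let $W_n$ be the set of words obtained from $q_0\,\$\,0^n$ by applying rules
forwards and backwards. Both operations preserve length and membership in
$A^*SA^*\$\,0^*$. Hence $W_n$ is finite, and $q_0\,\$\,0^n$ is its only word
that begins with $q_0\,\$$. Let $\Gamma_n$ be the graph on $W_n$ with one edge
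for each forward application of a rule.

\begin{lemma}\label{lem:tree}
Suppose $T$ does not halt. Then for every $n$, the graph $\Gamma_n$ is a tree
with an odd number of vertices, and it has a vertex $\omega_n=u\,q\,\$$ with
$u\in A^n$ and $q\in Q$.
\end{lemma}

\begin{proof}
The machine eventually enters cell $n$, which gives the vertex $\omega_n$. No
edge leaves $\omega_n$, and at most one edge leaves any other vertex. Thus the
connected graph $\Gamma_n$ has fewer edges than vertices, and so it is a tree.

Every edge has exactly one endpoint whose state is new. Such a vertex contains
the middle word $\mu$ belonging to that state, so it lies on exactly two edges,
given by $\lambda\to\mu$ and $\mu\to\rho$. The number of edges is therefore
even, and the number of vertices is odd.
\end{proof}

\section{Encoding and the two homeomorphisms}\label{sec:encoding}

\subsection{The construction}

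Use Lemma~\ref{lem:code} to identify the letters of
\[
 A\ \sqcup\ \{\$,\#_0,\#_1\}\ \sqcup\ (S\times\{0,1\})
\]
with code words of length $\ell$. We read a point of $X$ in blocks, calling the
interval $[j\ell,(j+1)\ell-1]$ \emph{position $j$}. Blocks that are not code
words count as further letters, which occur in no rule. A point is
\emph{active} if position $0$ holds a pair $(q,b)\in S\times\{0,1\}$. We call
$b$ its \emph{head bit}, and usually write just $q$ for the pair.

Suppose the left side of a rule $R$ occurs in an active point $z$, with its
state at position $0$. Replace it by the right side, keep the head bit, and
shift so that the resulting state is at position $0$. The result $z'$ lies in
$X$ by Lemma~\ref{lem:code}, and we write $z\to z'$. Each point has at most one
successor, so it has a well-defined finite or infinite \emph{run}
$z\to z'\to z''\to\cdots$.

The rule $R$ thus gives a bijection between two clopen sets. They are disjoint,
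since the two sides of $R$ have different states. Let $\sigma_R\in G_X^u$ be
the involution that exchanges them by this bijection and fixes all other
points. Multiplying in any fixed order, put
\[
 t=\prod_R\sigma_R.
\]

For $c\in\{0,1\}$, let $E_c$ be the clopen set of points
$x\,\#_c\,.\,q_0\,\$\,y$, with either head bit, and let $E=E_0\cup E_1$. Define
three involutions in $G_X^u$, each fixing the points not mentioned:
\begin{itemize}
\item $\beta$ flips the head bit of every active point;
\item $\tau$ exchanges $\#_0$ and $\#_1$ at position $-1$ of every point of
$E$;
\item $\tau'$ makes the same exchange and also flips the head bit, at every
point of $E$.
\end{itemize}
The two homeomorphisms are
\[
 f=\beta\circ t\circ\tau,\qquad g=\beta\circ t\circ\tau'.
\]

\subsection{The halting case}

\begin{lemma}\label{lem:halting}
If $T$ halts, then $kfk=g$ for some involution $k\in G_X^u$.
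\end{lemma}

\begin{proof}
Call a point \emph{framed}, with \emph{tape bit} $c$ and \emph{width} $|uv|$,
if it has the form
\[
 x\,\#_c\,u\,.\,q\,v\,\$\,y,\qquad u,v\in A^*,\quad q\in S.
\]
A side of a rule occurring at the head of such a point either lies inside $uqv$
or contains the displayed $\$$. In the latter case, a forward step leaves $\$$
in place or moves it right across a blank. Hence:
\begin{itemize}
\item[$(*)$] If $z\to z'$ and one of $z,z'$ is framed, then so is the other.
They have the same tape bit, and the width of $z$ is at most that of $z'$.
\end{itemize}
Let $n$ be the number of cells that $T$ visits. Let $B_c$ be the set of points
whose entire run consists of framed points with tape bit $c$ and width at most
$n$. The sets $B_0,B_1$ are disjoint and have three further properties.

First, $E_c\subseteq B_c$. The run of a point of $E_c$ follows the computation
of $T$ on the blank tape, though it may be cut short by a nonblank letter after
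$\$$. Its width never exceeds the number of cells visited.

Second, $B_c$ is invariant under every $\sigma_R$. If $z\to z'$, then the run
of $z$ is $z$ followed by the run of $z'$, so $(*)$ gives
$z\in B_c\iff z'\in B_c$.

Third, $B_c$ is clopen and $\beta$-invariant. As long as the width is at most
$n$, a run depends only on $\#_c$ and the $n+3$ letters after it, and it
ignores the head bit. Membership in $B_c$ is therefore determined by positions
$-n-1,\dots,n+2$, independently of the head bit.

Let $k$ flip the head bit on $B_1$ and fix all other points. By the third
property, $k$ is an involution in $G_X^u$ commuting with $\beta$. Each
$\sigma_R$ commutes with $\beta$ and preserves $B_1$, so $k$ also commutes with
$t$. Finally, $k$ preserves $E$, and $\tau$ exchanges $E_1\subseteq B_1$ with
$E_0\subseteq X\setminus B_1$. Thus $k\tau k$ is the identity outside $E$,
while on $E$ exactly one of its two factors $k$ flips the head bit. This says
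that $k\tau k=\tau'$, and so $kfk=\beta t\tau'=g$.
\end{proof}

\section{The dynamical obstruction}\label{sec:obstruction}

For a homeomorphism $h$ of a topological space $Z$, let $\mathsf P(h)$ be the
following property: there is a continuous function $\chi:Z\to\{-1,0,1\}$ that
satisfies $\chi\circ h=-\chi$ and vanishes only at fixed points of $h$. This
property is invariant under topological conjugacy.

\begin{lemma}\label{lem:obstruction}
The property $\mathsf P(f)$ always holds. If $T$ does not halt, then
$\mathsf P(g)$ fails.
\end{lemma}

\begin{proof}
The map $f$ fixes the inactive points, and sends each active point to an active
point with the opposite head bit. So we may take $\chi=(-1)^b$ at active points
with head bit $b$, and $\chi=0$ elsewhere.

Now suppose that $T$ does not halt and that $\chi$ witnesses $\mathsf P(g)$. By
compactness, $\chi$ depends only on positions $-n,\dots,n$ for some $n$. For
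$w\in W_n$ and $b,c\in\{0,1\}$, consider the point
\[
 \langle w,b,c\rangle=\cdots\#_0\,\#_0\,\#_c\;w\;\#_0\,\#_0\cdots,
\]
placed so that the state of $w$ is at position $0$, with head bit $b$. It lies
in $X$ by Lemma~\ref{lem:code}.

No rule contains $\#_0$ or $\#_1$. Hence $\sigma_R$ keeps $b$ and $c$, and acts
on $w$ as the product of the disjoint transpositions given by the $R$-edges of
$\Gamma_n$. By Lemmas~\ref{lem:denes} and~\ref{lem:tree},
\[
 t\langle w,b,c\rangle=\langle\pi(w),b,c\rangle,
\]
where $\pi$ is a single cycle on $W_n$, of odd length $N=|W_n|$. Moreover,
$\langle w,b,c\rangle\in E$ exactly when $w=q_0\,\$\,0^n$.

During $N$ iterations of $g$, the word $w$ therefore goes once around the
cycle, and $\tau'$ acts nontrivially exactly once. The bit $c$ is flipped once,
and the head bit is flipped $N+1$ times, which is an even number. So
\begin{equation}\label{eq:return}
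 g^N\langle w,b,c\rangle=\langle w,b,1-c\rangle.
\end{equation}
Take $z=\langle\omega_n,0,0\rangle$. By \eqref{eq:return}, the points $z$ and
$g^Nz$ differ at position $-n-1$ and nowhere else. Since $N$ is odd,
\[
 \chi(z)=\chi(g^Nz)=-\chi(z).
\]
Thus $\chi(z)=0$, so $g$ fixes $z$. This contradicts $g^Nz\neq z$.
\end{proof}

\begin{lemma}\label{lem:idle}
For every nonempty space $Y$, the properties $\mathsf P(h)$ and
$\mathsf P(h\times\id_Y)$ are equivalent.
\end{lemma}

\begin{proof}
Compose a witness for $h$ with the projection $Z\times Y\to Z$, or restrict a
witness for $h\times\id_Y$ to one fiber $Z\times\{y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rules, the code words, and hence tables for $f$ and $g$ are computable from
$T$. The first assertion is Lemma~\ref{lem:halting}. If $T$ does not halt, then
by Lemmas~\ref{lem:obstruction} and~\ref{lem:idle} the conjugacy invariant
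$\mathsf P$ holds for $f\times\id_Y$ and fails for $g\times\id_Y$.
\end{proof}

\section{Consequences for groups and computability}\label{sec:consequences}

\begin{corollary}[Salo \cite{Salo26}]
For $n\geq2$, conjugacy and topological conjugacy of elements of $nV$ are both
undecidable.
\end{corollary}

\begin{proof}
Take $X=\{0,1\}^\Z$, viewed as the product of its two half-tapes. A table
\eqref{eq:table} is then a prefix replacement table, so it defines an element
of $2V$ \cite{Brin}. Extend $f$ and $g$ by the identity on $n-2$ further Cantor
coordinates. By Theorem~\ref{thm:main}, the extensions are conjugate in $nV$ if
$T$ halts, and are not topologically conjugate otherwise.
\end{proof}

The results of \cite[Section~7]{Salo26} on the Whitehead problem, supergroups
and $\Sigma^0_1$-completeness use the construction only through the statement
of Theorem~\ref{thm:main}, so their proofs apply unchanged.

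In the \emph{moving-head model}, one also records the location of the head. If
$h\in G_X^u$ has table \eqref{eq:table}, its displacement at $z=xu.vy$ is
$d(z)=|u'|-L$. This does not depend on the table, because points whose right
tail is not eventually periodic are dense in $X$. Describing the tape relative
to the head, the moving-head action on $X\times\Z$ is
\[
 \hat h(z,i)=(hz,\,i+d(z)),
\]
and $h\mapsto\hat h$ is a homomorphism.

\begin{corollary}
Given $f,g\in G_X^u$, it is undecidable whether $\hat f$ and $\hat g$ are
topologically conjugate.
\end{corollary}

\begin{proof}
Use the same $f$ and $g$. If $T$ halts, then $\hat k\hat f\hat k=\hat g$.
Suppose it does not. The witness for $\mathsf P(f)$, composed with the
projection to $X$, witnesses $\mathsf P(\hat f)$. A witness for
$\mathsf P(\hat g)$, restricted to the compact set $X\times\{0\}$, would depend
only on positions $-n,\dots,n$ for some $n$. In \eqref{eq:return} the head
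returns to its original place between the markers, so
$\hat g^N(z,0)=(g^Nz,0)$ for $z=\langle\omega_n,0,0\rangle$. This gives the
same contradiction as in Lemma~\ref{lem:obstruction}.
\end{proof}

By Lemma~\ref{lem:idle}, the corollary remains true for machines with any
nonempty finite set of states, as these can be left idle.

\section*{AI acknowledgements}

This note was written by Claude, an AI system.

\begin{thebibliography}{99}

\bibitem{BaKaSa}
Sebasti\'an Barbieri, Jarkko Kari, and Ville Salo.
\emph{The group of reversible Turing machines: subgroups, generators, and
computability}.
Forum of Mathematics, Sigma 13:e176, 2025.

\bibitem{Brin}
Matthew G. Brin.
\emph{Higher dimensional Thompson groups}.
Geometriae Dedicata 108:163--192, 2004.

\bibitem{Denes}
J\'ozsef D\'enes.
\emph{The representation of a permutation as the product of a minimal number of
transpositions, and its connection with the theory of graphs}.
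Publications of the Mathematical Institute of the Hungarian Academy of Sciences
4:63--71, 1959.

\bibitem{GaSa26}
Anah\'i Gajardo and Ville Salo.
\emph{Time-symmetry is undecidable for one-dimensional cellular automata}.
2026. \url{https://arxiv.org/abs/2612.11063}.

\bibitem{KaOl08}
Jarkko Kari and Nicolas Ollinger.
\emph{Periodicity and immortality in reversible computing}.
In \emph{Mathematical Foundations of Computer Science 2008}, LNCS 5162,
pages 419--430, 2008.

\bibitem{LMT}
Klaus-J\"orn Lange, Pierre McKenzie, and Alain Tapp.
\emph{Reversible space equals deterministic space}.
Journal of Computer and System Sciences 60(2):354--367, 2000.

\bibitem{Lecomte}
Dominique Lecomte.
\emph{Continuous 2-colorings and topological dynamics}.
2023. \url{https://arxiv.org/abs/2307.00851}.

\bibitem{Morita}
Kenichi Morita.
\emph{Universality of a reversible two-counter machine}.
Theoretical Computer Science 168(2):303--320, 1996.

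\bibitem{Post}
Emil L. Post.
\emph{Recursive unsolvability of a problem of Thue}.
Journal of Symbolic Logic 12(1):1--11, 1947.

\bibitem{Salo20}
Ville Salo.
\emph{Conjugacy of reversible cellular automata and one-head machines}.
2020. \url{https://arxiv.org/abs/2011.07827}.

\bibitem{Salo26}
Ville Salo.
\emph{Conjugacy problems in higher-dimensional Thompson groups}.
2026. \url{https://arxiv.org/abs/2610.11124}.

\bibitem{Sipser}
Michael Sipser.
\emph{Halting space-bounded computations}.
Theoretical Computer Science 10(3):335--338, 1980.

\end{thebibliography}
\end{document}
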